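\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\exprfo}{\operatorname{Expr}_{\operatorname{fo}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\NR}{Ne\v{s}et\v{r}il--R\"odl}

\title{Decidability of first-order definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Pinsker and Tsankov proved that primitive positive, existential positive and existential definability are decidable over reducts of finitely bounded ordered homogeneous Ramsey structures. They asked whether the same is true of first-order definability.

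We give a positive answer for every base structure that arises from a free amalgamation class in a finite relational signature by adding a generic order. To do so we prove Thomas's conjecture for these structures: each has only finitely many reducts. We also give one algorithm that works for all structures interpretable in the order of the rationals, and deduce that their isomorphism problem is decidable. In contrast, first-order definability becomes undecidable when the base structure is part of the input, already for ordered free amalgamation classes and $\exists\forall$-definitions.
\end{abstract}

\maketitle

\section{Motivation and the Main Results}\label{sect:intro}

Suppose we are handed a relational structure $\Theta$ and a further relation $R$ on its domain, and want to know whether $R$ can be expressed in $\Theta$. To put this question to a computer, one fixes a countable base structure $\Gamma$ with finite relational signature, and presents $R$ and the finitely many relations of $\Theta$ by quantifier-free formulas over $\Gamma$. We write $\exprfo(\Gamma)$ for the problem of deciding, from these formulas, whether $R$ is first-order definable in $\Theta$. Definitions are without parameters unless stated otherwise.

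A structure is \emph{homogeneous} iff every isomorphism between finite substructures is the restriction of an automorphism. It is \emph{finitely bounded} iff its finite substructures are described by finitely many forbidden substructures, and \emph{ordered} iff one of its relations is a linear order. A \emph{reduct} of $\Delta$ is a structure on the same domain whose relations are first-order definable in $\Delta$.

Let $\Delta$ be ordered, homogeneous, finitely bounded and Ramsey, with finite relational signature. Bodirsky, Pinsker and Tsankov~\cite{BPT} showed that over every reduct $\Gamma$ of $\Delta$ with finite signature one can decide primitive positive, existential positive and existential definability. Their algorithm is uniform: it can take the forbidden substructures of $\Delta$ as part of its input. They asked whether $\exprfo(\Gamma)$ is decidable too. Feller and Pinsker~\cite{FP} recently extended their theorem to bi-definability of model-complete cores, and record that the first-order case is still open. The difficulty is that first-order definability is governed by automorphisms, and the Ramsey-theoretic standardization of a function loses surjectivity.

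We first treat the standard source of Ramsey structures. Let $\tau$ be a finite relational signature. A \emph{free amalgamation class} is a class $\C$ of finite $\tau$-structures, not all empty, which is closed under isomorphisms and substructures, and which contains the union of any two of its members that agree on their intersection. The expansions of the members of $\C$ by arbitrary linear orders have a Fra\"{\i}ss\'e limit, which is Ramsey by~\cite{NR}. We call such a limit a \emph{\NR\ structure}. Examples are $(\Q;<)$, the ordered random graph and hypergraphs, and the ordered Henson graphs and digraphs. Among the reducts of such structures are the random tournament and the limits of all free amalgamation classes.

\begin{thm}\label{thm:free}
Let $\Delta$ be a \NR\ structure. Then $\Delta$ has only finitely many reducts up to first-order interdefinability. If $\Delta$ is finitely bounded, then $\exprfo(\Gamma)$ is decidable for every reduct $\Gamma$ of $\Delta$ with finite relational signature.
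\end{thm}

Thomas~\cite{Tho91} conjectured that the first assertion holds for all homogeneous structures with finite relational signature. For \NR\ structures and their reducts it has been verified through classifications of particular cases, such as the random graph and hypergraphs~\cite{Tho91,Tho96}, the random ordered graph~\cite{BPP} and the Henson digraphs~\cite{AK}. It is also known for a class of structures with slow orbit growth~\cite{Bodor}. Our proof does not classify the reducts.

For a second family of structures we have a single algorithm.

\begin{thm}\label{thm:rationals}
There is an algorithm which, given a first-order interpretation in $(\Q;<)$ of a structure $\Theta$ with finite relational signature and of a relation $R$ on its domain, decides whether $R$ is first-order definable in $\Theta$. It is also decidable whether two structures given in this way are isomorphic. The interpretations may use parameters.
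\end{thm}

This covers Allen's Interval Algebra. It also settles, for finite signatures, the isomorphism problem for definable structures over equality atoms and over ordered atoms. Keshvardoost, Klin, Lasota, Ochremiak and Toru\'nczyk~\cite{KKLOT} decided the existence of a \emph{definable} isomorphism, and left that problem open even for the pure set. The method also applies to two further examples from~\cite{BPT}, the generic poset with a linear extension and the ordered binary branching $C$-relation (Proposition~\ref{prop:poset}).

It is natural to hope for an algorithm that, like the one of~\cite{BPT}, works for all $\Delta$ at once. There is none.

\begin{thm}\label{thm:undec}
The following problem is undecidable. Given the forbidden substructures of a finitely bounded \NR\ structure $\Delta$, and quantifier-free definitions in $\Delta$ of a structure $\Theta$ with finite signature and of a unary relation $P$, is $P$ first-order definable in $\Theta$? This holds even if all arities are at most five and $P$ is promised to be either $\exists\forall$-definable or not definable at all.
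\end{thm}

Thus each base structure in Theorem~\ref{thm:undec} has a decision procedure, by Theorem~\ref{thm:free}, but this procedure cannot be computed from the structure. Moreover, the uniform algorithm of~\cite{BPT} for existential definitions does not extend to a single quantifier alternation. We do not decide whether $\exprfo(\Gamma)$ is decidable for \emph{every} fixed $\Gamma$ in the scope of~\cite{BPT}; a counterexample would refute Thomas's conjecture.

We begin in Section~\ref{sect:undec} with the proof of Theorem~\ref{thm:undec}. Section~\ref{sect:preservation} collects the known results on which the positive theorems rest. In Section~\ref{sect:standard} we show that two inequivalent reducts of a \NR\ structure are always told apart by a function of bounded complexity. The algorithms are in Section~\ref{sect:algorithms}, and open problems in Section~\ref{sect:discussion}.

\section{Undecidability of First-Order Definability}\label{sect:undec}

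A \emph{domino system} consists of a finite set $T$, relations $T_h,T_v\subseteq T^2$, an element $t_0\in T$ and a set $T_f\subseteq T$. A \emph{solution} is a map $\theta\colon\{0,\dots,n\}^2\to T$, for some $n\geq 5$, such that $\theta(0,0)=t_0$, $\theta(0,n)\in T_f$, and
\[(\theta(i,j),\theta(i+1,j))\in T_h,\qquad (\theta(i,j),\theta(i,j+1))\in T_v\]
whenever these values are defined. The existence of a solution is undecidable, by the usual encoding of Turing machines (see~\cite{BGG}). The rows are the configurations of a machine that starts on a blank tape and that, if it halts, does so on the first cell and stays there. Fix a domino system.

\subsection{Boards}
A \emph{board} is a structure $Y$ with unary relations $A,Z$, binary relations $S$ and $L_t$ for $t\in T$, and a ternary relation $W$. It \emph{obeys the rules} iff the following implications hold in it.
\begin{align*}
L_s(x,y)\wedge L_t(x',y)\wedge S(x,x')&\Rightarrow (s,t)\in T_h, &
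L_t(x,y)\wedge A(x)\wedge A(y)&\Rightarrow t=t_0,\\
L_s(x,y)\wedge L_t(x,y')\wedge S(y,y')&\Rightarrow (s,t)\in T_v, &
L_t(x,y)\wedge A(x)\wedge Z(y)&\Rightarrow t\in T_f.
\end{align*}
A pair $(x,y)$ is \emph{blank} iff it lies in no $L_t$. A \emph{separator} is a subset of $Y$ which contains $A$, avoids $Z$, and is closed under $S$-successors. The board \emph{displays} a set $U$ iff
\[W(x,y,z)\iff (x,y)\text{ is blank and }z\in U.\]
We call $Y$ \emph{separated} iff it obeys the rules and displays a separator. This property passes to substructures. We call $Y$ \emph{admissible} iff all its substructures with at most five elements are separated.

\begin{lem}\label{lem:boards}
If there is no solution, then every finite admissible board is separated. If there is a solution, then some finite admissible board without blank pairs is not separated, although all its proper substructures are.
\end{lem}
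\begin{proof}
Let $Y$ be finite and admissible; then it obeys the rules. Suppose that $(x_0,y_0)$ is blank, and set $U:=\{z: W(x_0,y_0,z)\}$. The substructures on the sets $\{x_0,y_0,x,y,z\}$ show that $Y$ displays $U$ and that $U$ is a separator.

Hence, if $Y$ is not separated, it has no blank pair. Then $W$ is empty and $Y$ displays every set, so $Y$ has no separator. Therefore there is an $S$-path $a_0,\dots,a_n$ from $A$ to $Z$, and $n\geq5$ by admissibility. Choosing for $\theta(i,j)$ any $t$ with $L_t(a_i,a_j)$ gives a solution.

Conversely, given a solution $\theta$, take the board on $\{0,\dots,n\}$ with $A=\{0\}$, $Z=\{n\}$, the successor relation $S$, $L_t=\theta^{-1}(t)$ and $W=\emptyset$. It obeys the rules and has no separator. In a substructure omitting $k$, the elements below $k$ form a separator.
\end{proof}

\subsection{Hiding a predicate}
We now build a structure in which every element carries a board. Visibly, these boards will be admissible on the set $P$, while the base structure will force them to be separated there. The set $P$ will be definable exactly when this makes a difference.

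The signature $\sigma$ consists of a binary symbol $N$, a $5$-ary symbol $E$, and the symbols $A,Z,S,L_t,W$ with their arities raised by one. For an element $b$ of a $\sigma$-structure, the \emph{board of $b$} has domain $N(b):=\{x:N(b,x)\}$, and its relations are obtained by fixing the first argument to be $b$. Let $\K$ be the class of finite $\sigma$-structures such that, for every $b$, the entries of each tuple in $E\cap N(b)^5$ induce a separated substructure of the board of $b$.

The signature $\tau$ is obtained from $\sigma$ by renaming $E,W$ as $E',W'$ and adding a unary symbol $P$ and a binary symbol $U$. Every $\tau$-structure has a quantifier-free definable $\sigma$-reduct, given by $E:=E'\cup P^5$ and
\[
W(b,x,y,z):\iff
\begin{cases}
U(b,z)\wedge\bigwedge_{t\in T}\neg L_t(b,x,y)&\text{if }x,y,z\in P\cap N(b),\\
W'(b,x,y,z)&\text{otherwise.}
\end{cases}
\]
Boards in a $\tau$-structure are those of this reduct. Let $\C$ be the class of finite $\tau$-structures in which the following hold for every $b$.
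\begin{itemize}
\item[(C1)] The entries of each tuple in $E'\cap N(b)^5$ induce a separated substructure of the board of $b$.
\item[(C2)] The restriction of the board of $b$ to $P\cap N(b)$ obeys the rules, and the elements $x$ of this set with $U(b,x)$ form a separator of it.
\end{itemize}
Every violation of (C1) or (C2) is witnessed by a substructure with at most six elements, any two of which occur together in a tuple of some $\tau$-relation. Such a substructure of a free amalgam lies in one of the two sides. So $\C$ is a free amalgamation class, and its forbidden substructures can be computed from the domino system. For the same reason, $\K$ is a finitely bounded free amalgamation class.

Let $\Delta$ be the \NR\ structure of $\C$, and let $\Theta$ be its $\sigma$-reduct. By (C2) and the definition of $W$, the board of any $b$ is separated on $P\cap N(b)$. Together with (C1), this shows that the finite substructures of $\Theta$ lie in $\K$. Conversely, every member of $\K$ embeds into $\Theta$, as one sees by taking $P$ empty.

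\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Suppose first that there is no solution. We claim that $\Theta$ is homogeneous. It suffices to show that if $F$ is a finite substructure of $\Theta$ and $F'=F\cup\{v\}\in\K$ is a one-point extension, then $F'$ embeds into $\Theta$ over $F$.

Give $F$ the $\tau$-structure it has in $\Delta$, and put $v\notin P$. On tuples containing $v$, copy the relations of $F'$, using $E$ for $E'$ and $W$ for $W'$. Since all $5$-tuples from $P$ lie in $E$ and $F'\in\K$, the board of $v$ in $F'$ is admissible on $P\cap N(v)$. By Lemma~\ref{lem:boards} it is separated there. Let $U(v,\cdot)$ be a separator that it displays, and let $U(b,v)$ be false for all $b$.

The $\sigma$-reduct of the resulting structure is $F'$. Indeed, the first case in the definition of $W$ applies to a tuple containing $v$ only when $b=v$, and then it gives the right value by the choice of $U(v,\cdot)$. Condition (C1) holds because $E'\subseteq E$ and $F'\in\K$. Condition (C2) is unchanged for $b\in F$ and holds by construction for $b=v$. So the structure lies in $\C$ and embeds into $\Delta$ over $F$, which proves the claim.

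Now consider a point $x$ of $\Delta$ satisfying only $P(x)$, and a point $y$ satisfying only $E'(y,y,y,y,y)$. They induce isomorphic substructures of $\Theta$, so an automorphism of $\Theta$ sends $x$ to $y$. Hence $P$ is not definable in $\Theta$.

Suppose next that there is a solution. Let $Y$ be the board from Lemma~\ref{lem:boards}, with domain $\{0,\dots,n\}$. Let $\psi(x_0)$ be the $\exists\forall$-formula over $\sigma$ which says:
\begin{quote}
there are $x_1,\dots,x_n$ such that $x_0,\dots,x_n$ are distinct, and for no $b$ is $i\mapsto x_i$ an embedding of $Y$ into the board of $b$.
\end{quote}
If $x_0\in P$, choose $x_1,\dots,x_n$ in the infinite set $P$. No $b$ as above exists, because $Y$ is not separated. So $\psi(x_0)$ holds.

If $x_0\notin P$, let $x_0,\dots,x_n$ be distinct. Adjoin to them a new element $b\notin P$ with $N(b)=\{x_0,\dots,x_n\}$, and copy the relations $A,Z,S,L_t$ of $Y$ to its board. The $x_i$ that lie in $P$ correspond to a proper substructure of $Y$; let $U(b,\cdot)$ be a separator of it. Add no further tuples. As $Y$ has no blank pairs, the board of $b$ is a copy of $Y$, and (C1) and (C2) hold. So such a $b$ exists in $\Delta$, and $\psi(x_0)$ fails. Thus $\psi$ defines $P$.
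\end{proof}

The construction has further consequences. The statement on bi-definability answers the first-order case of a question in~\cite{FP}. For related hardness results on classes given by sentences, see~\cite{Rydval}.

\begin{cor}
For reducts with finite signature of given finitely bounded \NR\ structures, each of the following is undecidable: homogeneity and model completeness of one reduct; isomorphism, first-order interdefinability and first-order bi-definability of two reducts.
\end{cor}
\begin{proof}
Let $\Theta_0$ be the Fra\"{\i}ss\'e limit of $\K$. If there is no solution, then $\Theta\cong\Theta_0$. If there is one, then $\exists x\,\psi(x)$ holds in $\Theta$ and fails in $\Theta_0$. The two structures have the same finite substructures. By the uniqueness of Fra\"{\i}ss\'e limits and of model companions, $\Theta$ is therefore homogeneous iff it is model complete iff it is isomorphic to $\Theta_0$. Finally, $\Theta$ and $(\Theta,P)$ are interdefinable if there is a solution. Otherwise their automorphism groups have different numbers of orbits on points.
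\end{proof}

\section{Preservation Theorems and Canonical Functions}\label{sect:preservation}

Reducts of homogeneous structures with finite relational signature are $\omega$-categorical. In particular, the \emph{type} of a tuple can be identified with its orbit under the automorphism group. We use the following standard facts; see~\cite{Hodges} and~\cite[Section~3]{BPT}.

\begin{thm}\label{thm:preservation}
In a finite or $\omega$-categorical structure $\Theta$, a relation is first-order definable iff all automorphisms of $\Theta$ preserve it, and existentially definable iff all self-embeddings of $\Theta$ preserve it. Consequently, the reducts of $\Theta$ correspond, up to interdefinability, to the closed permutation groups containing $\Aut(\Theta)$.
\end{thm}

Let $I$ be a finite subset of a structure $\Delta$ with domain $D$. A function $f\colon D\to D$ is \emph{canonical over $I$} iff it sends tuples with the same type over $I$ to tuples with the same type. For $I=\emptyset$ we just say \emph{canonical}, and call the induced map on types the \emph{behavior} of $f$. If $\Delta$ is homogeneous and its relations have arity at most $r\geq2$, then the type of a tuple is determined by the types of the $r$-tuples formed from its entries. So in a finite signature there are finitely many behaviors.

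The Ramsey property enters only through the next two theorems.

\begin{thm}[\cite{BPT}; in this form~\cite{BP}]\label{thm:canonical}
Let $\Delta$ be ordered, homogeneous and Ramsey with finite relational signature, let $f\colon D\to D$, and let $I\subseteq D$ be finite. Then some pointwise limit of functions $\alpha\circ f\circ\beta$, with $\alpha,\beta\in\Aut(\Delta)$, is canonical over $I$ and agrees with $f$ on $I$.
\end{thm}

A topological group is \emph{extremely amenable} iff each of its continuous actions on a nonempty compact Hausdorff space has a fixed point.

\begin{thm}[\cite{KPT,BPT}]\label{thm:KPT}
An ordered homogeneous relational structure is Ramsey iff its automorphism group is extremely amenable. In that case the pointwise stabilizer of every finite set is extremely amenable too. This applies in particular to $(\Q;<)$.
\end{thm}

\section{Standardizing Automorphisms}\label{sect:standard}

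Throughout this section, $\Delta$ is the \NR\ structure of a free amalgamation class $\C$ of $\tau$-structures. Let $D$ be its domain and $G:=\Aut(\Delta)$, and let $r\geq2$ bound the arities in $\tau$. Types are taken in $\Delta$. Counting atomic formulas gives
\begin{equation}\label{eq:growth}
\text{$G$ has at most $2^{(|\tau|+2)t^r}$ orbits on $D^t$.}
\end{equation}
Since the order is independent of the other relations, $\Delta$ has the following extension property.
\begin{itemize}
\item[(E)] If $F\subseteq D$ is finite, then every one-point extension in $\C$ of the $\tau$-structure on $F$ is realized in every infinite convex subset of $D$.
\end{itemize}
By back-and-forth, every substructure of $\Delta$ which is densely ordered without endpoints and satisfies (E) is isomorphic to $\Delta$.

Let $K\supseteq G$ be a closed permutation group. A partial map on $D$ is \emph{$K$-elementary} iff each of its finite restrictions extends to an element of $K$. Such maps are injective and closed under composition, and they include all isomorphisms between substructures of $\Delta$.

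If a closed group $H\supseteq G$ is not contained in $K$, then Theorem~\ref{thm:canonical} yields a function which is $H$-elementary, not $K$-elementary, and canonical over some finite set. Our task is to bound the size of that set. This requires a slightly more flexible notion of parameter.

\subsection{Frames}
We call a nonempty convex subset of $D$ \emph{open} iff it has neither a least nor a greatest element.

\begin{defn}
A \emph{frame} is a pair $(I,\PP)$. Here $\PP$ is a partition of $D$ into finitely many convex sets, called \emph{pieces}, each of which is a singleton or open, and $I$ is a union of singleton pieces. A function $f\colon D\to D$ is \emph{canonical for} $(I,\PP)$ iff $f(a)$ and $f(b)$ have the same type whenever the tuples $a,b$ have the same type over $I$ and corresponding entries of $a$ and $b$ lie in the same piece.
\end{defn}

Two open pieces may be adjacent, in which case they meet at an irrational cut.

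\begin{lem}\label{lem:finite}
For every $N$ there are finitely many functions $f_1,\dots,f_k\colon D\to D$ with the following property. If $f$ is canonical for a frame with at most $N$ pieces, then there is an $i$ such that, for all closed $K\supseteq G$, the function $f$ is $K$-elementary iff $f_i$ is.
\end{lem}
\begin{proof}
Record for each piece of a frame, from left to right, whether it is open, a singleton in $I$, or another singleton. Record also the type of the increasing tuple of all singletons. By (E) and back-and-forth, two frames with the same record are mapped to each other by an element of $G$. So we need only consider finitely many frames.

For a fixed frame, the map sending a tuple $a$ to the type of $f(a)$ is determined by its values on $r$-tuples, and there are finitely many possibilities for it. This map determines whether $f$ is $K$-elementary.
\end{proof}

\subsection{Too many orbits}
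The next lemma is the heart of the proof. If a function does harm only to sets that meet $r+1$ prescribed pieces, then by applying it repeatedly we can write an arbitrary $(r+1)$-partite hypergraph into the orbit of a tuple. This contradicts~\eqref{eq:growth}. The final count is the familiar one by which bounded arity excludes higher-order independence (cf.~\cite{CPT}).

\begin{lem}\label{lem:counting}
Let $K\supseteq G$ be closed, let $f$ be injective and canonical for $(I,\PP)$, and set $m:=r+1$. Let $S_1,\dots,S_m$ be distinct pieces such that $f$ is $K$-elementary on $D\setminus S_i$ for each $i$. Suppose that
\begin{itemize}
\item[(a)] all $S_i$ are singletons, or
\item[(b)] all $S_i$ are open, and each has on both sides an adjacent open piece that is not among $S_1,\dots,S_m$.
\end{itemize}
Then $f$ is $K$-elementary.
\end{lem}
\begin{proof}
Suppose that $f$ is not $K$-elementary on the finite set $X$. We may assume that $X$ meets every piece. Set $X_i:=X\cap S_i$ and $X_0:=X\setminus(S_1\cup\dots\cup S_m)$. Fix $n>(|\tau|+2)|X|^r$. Set $q:=1$ in case (a) and $q:=mn|X|+1$ in case (b), and let $M:=q^{n^m}$.

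Take the free amalgam of $nM$ copies of $X$ over $X\setminus X_1$. Then take the free amalgam of $nM$ copies of the result over the complement of $X_2$, and continue up to $X_m$. Order the resulting structure $B$ by placing the $nM$ copies of $X_i$ one after the other in the position of $X_i$. By homogeneity we may regard $B$ as a substructure of $\Delta$ in which $X_0$ keeps its place. A \emph{cell} is the union of $X_0$ with one copy of each of $X_1,\dots,X_m$. Every cell comes with a natural isomorphism onto $X$.

Divide the copies of $X_i$ into $n$ \emph{families} $\Phi_{i,1},\dots,\Phi_{i,n}$ of $M$ consecutive copies. For $j\in\{1,\dots,n\}^m$, let $B_j$ be the union of $X_0$ and the copies in $\Phi_{1,j_1},\dots,\Phi_{m,j_m}$. We shall discard copies as we go along, and $B$ and $B_j$ always refer to those that remain. An injection $s\colon B\to D$ \emph{keeps} $j$ iff it is $K$-elementary on $B_j$. It \emph{breaks} $j$ iff it is $K$-elementary on no cell in $B_j$.

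\smallskip
\emph{Claim.} Suppose that every family has $qM'$ copies and that $s$ keeps $j$. Then we can reduce every family to $M'$ copies and find an injection $s'\colon B\to D$ such that $s'$ breaks $j$, and $s'\circ s^{-1}$ is $K$-elementary on $s(B_{j'})$ for all $j'\neq j$.
\smallskip

In case (a), each family is a single point and $B_j$ is a cell. Composing $s$ with an element of $K$, we may assume that $s$ restricts to the natural isomorphism from $B_j$ onto $X$. Then $s':=f\circ s$ breaks $j$. If $j'_i\neq j_i$, then $s(B_{j'})$ avoids $S_i$ because $s$ is injective. So $f$ is $K$-elementary on $s(B_{j'})$.

In case (b), we may likewise assume that $s$ is the identity on $B_j$. Cut each $\Phi_{i,j_i}$ into $q$ groups of $M'$ consecutive copies. The convex hulls in $D$ of these groups are disjoint, and $|B|\leq nqM'|X|$. So one of the hulls, say $C_i$, contains at most $nM'|X|$ points of $s(B)$. Retain from $\Phi_{i,j_i}$ only the corresponding group.

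From each of the other families, discard the copies whose image under $s$ meets $C_1\cup\dots\cup C_m$. There are at most $mnM'|X|=(q-1)M'$ of them, so we can retain $M'$ copies. Now $s(B)\cap C_i$ consists exactly of the remaining copies in $\Phi_{i,j_i}$.

Let $J_i$ be the maximal convex subset of $D\setminus X_0$ containing $S_i$. As $X_0$ meets both neighbors of $S_i$, the sets $J_i$ are disjoint and $C_i\subseteq J_i$. Moreover, $J_i\setminus S_i$ consists of two open sets, one on each side of $S_i$. Choosing images one at a time by (E), we find an embedding $\alpha$ of $s(B)$ into $\Delta$ which fixes $X_0$, sends $s(B)\cap C_i$ into $S_i$ for each $i$, and sends all other points outside $S_1\cup\dots\cup S_m$.

Set $s':=f\circ\alpha\circ s$. The image under $\alpha\circ s$ of any cell in $B_j$ has the same type as $X$ over $I\subseteq X_0$, with corresponding points in the same pieces. Its image under $f$ therefore has the type of $f(X)$, and so $s'$ breaks $j$. If $j'_i\neq j_i$, then $\alpha(s(B_{j'}))$ avoids $S_i$, and $f$ is $K$-elementary on it. This proves the claim.

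Now let $\mathcal J\subseteq\{1,\dots,n\}^m$ be arbitrary. Starting from the inclusion map, apply the claim to each $j\in\mathcal J$ in turn. A step at $j$ leaves every other kept index kept and every broken index broken. So we arrive at a map which breaks all $j\in\mathcal J$ and keeps all other $j$, and every family is still nonempty.

Choose one copy from each family, and list the images of $X_0$ and of these copies in a fixed manner. This gives a tuple of length $t\leq n|X|$, with $t$ independent of $\mathcal J$. Its subtuple corresponding to $j$ lies in the $K$-orbit of $X$ iff $j\notin\mathcal J$. Hence $K$ has at least $2^{n^{r+1}}$ orbits on $D^t$. By the choice of $n$, this contradicts~\eqref{eq:growth}.
\end{proof}

\subsection{Minimal witnesses}

\begin{prop}\label{prop:small}
Let $H,K\supseteq G$ be closed groups with $H\not\subseteq K$. Then some function $f\colon D\to D$ is $H$-elementary, not $K$-elementary, and canonical for a frame with at most $5r+2$ pieces.
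\end{prop}
\begin{proof}
Call $f\colon D\to D$ a \emph{witness} iff it is $H$-elementary but not $K$-elementary. An element of $H\setminus K$ fails to be $K$-elementary on some finite set $I$. By Theorem~\ref{thm:canonical}, there is a witness that is canonical over $I$, and hence canonical for a frame. Among all witnesses $f$ and frames $(I,\PP)$ for which $f$ is canonical, choose one with $(|I|,|\PP|)$ lexicographically least.

Let $S$ be a singleton piece, or an open piece with an adjacent open piece on each side. We claim that $f$ is $K$-elementary on $D\setminus S$. The set $D\setminus S$ is densely ordered without endpoints, and each of its intervals contains an infinite convex subset of $D$. So it induces a copy of $\Delta$, and the minimality of $f$ applies to functions and frames on this copy.

If $S\cap I=\emptyset$, then the restriction of $f$ to $D\setminus S$ is canonical for the frame $(I,\PP\setminus\{S\})$. The claim follows by minimality.

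It remains to treat $S=\{x\}$ with $x\in I$. Let $X\subseteq D\setminus\{x\}$ be any finite set containing all other singleton pieces. Obtain $\Delta'$ from $\Delta$ by deleting from the $\tau$-relations all tuples that contain both $x$ and a point outside $X\cup\{x\}$. The $\tau$-reduct of each finite substructure of $\Delta'$ is a free amalgam of members of $\C$. So by (E) there is an embedding $e\colon\Delta'\to\Delta$ which fixes $X\cup\{x\}$ and maps every piece into itself. On $D\setminus\{x\}$ the structures $\Delta$ and $\Delta'$ agree, so $f\circ e$ is $H$-elementary there.

Let $\PP'$ be the partition of $D\setminus\{x\}$ obtained by splitting the pieces of $\PP\setminus\{S\}$ at the points of $X$, so that these points become singleton pieces. For a tuple $a$ in $D\setminus\{x\}$, the relations in $\Delta'$ between $a$ and $I$ that involve $x$ are determined by the pieces of $\PP'$ containing the entries of $a$. Therefore the restriction of $f\circ e$ to $D\setminus\{x\}$ is canonical for $(I\setminus\{x\},\PP')$. By minimality it is $K$-elementary. It agrees with $f$ on $X$, and $X$ was arbitrarily large, so the claim follows.

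By Lemma~\ref{lem:counting}(a), there are at most $r$ singleton pieces. They divide the open pieces into at most $r+1$ runs of consecutive pieces. From a run of length $\ell$, select the pieces in even positions other than the last position; there are at least $(\ell-2)/2$ of them. By Lemma~\ref{lem:counting}(b), at most $r$ pieces are selected altogether. So there are at most $2r+2(r+1)$ open pieces, and at most $5r+2$ pieces in all.
\end{proof}

Take $f_1,\dots,f_k$ from Lemma~\ref{lem:finite} for $N=5r+2$. By Proposition~\ref{prop:small}, a closed group $H\supseteq G$ is determined by the set of those $i$ for which $f_i$ is $H$-elementary. Hence $\Delta$ has at most $2^k$ reducts up to interdefinability. This proves the first assertion of Theorem~\ref{thm:free}.

\section{The Algorithms}\label{sect:algorithms}

A finitely bounded homogeneous structure $\Delta$ with finite relational signature has effective quantifier elimination and a decidable theory. So we can check whether a given formula over one reduct of $\Delta$ defines a given relation. In particular, first-order definability is semidecidable, and the issue is to recognize non-definability.

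\subsection{Consulting a finite list}\label{sect:list}
We finish the proof of Theorem~\ref{thm:free}. The argument applies to any such $\Delta$ with finitely many reducts. Since there is no infinite descending chain of closed groups above $\Aut(\Delta)$, every reduct is interdefinable with one of finite signature. Fix quantifier-free definitions of reducts $\Theta^1,\dots,\Theta^\nu$ of finite signature, one from each interdefinability class, and build them into the algorithm.

Given $\Theta$ and $R$, search through all indices $i$ and all formulas until definitions of $\Theta$ in $\Theta^i$ and of $\Theta^i$ in $\Theta$ are found. The search terminates. Do the same for $(\Theta,R)$. Then $R$ is definable in $\Theta$ iff the two indices coincide.\qed

\smallskip
By Theorem~\ref{thm:undec}, the list $\Theta^1,\dots,\Theta^\nu$ cannot be computed from $\Delta$.

\subsection{Reduction to existential definability}
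A self-embedding $g$ of $\Theta$ is \emph{locally invertible} iff for every finite tuple $a$ there is a self-embedding $h$ of $\Theta$ with $h(g(a))=a$. The function $g$ constructed in the next proof is a relative of the range-rigid functions of Mottet and Pinsker~\cite{MP}, which are used in~\cite{FP} to compute model-complete cores.

\begin{prop}\label{prop:mc}
Let $\Delta$ be ordered, homogeneous and Ramsey with finite relational signature, and let $\Theta$ be a reduct of $\Delta$ with finite signature. Canonicity refers to $\Delta$.
\begin{enumerate}
\item If all canonical self-embeddings of $\Theta$ are locally invertible, then every relation that is first-order definable in $\Theta$ is existentially definable in $\Theta$.
\item Enumerate the formulas of $\Theta$, and let $\Theta_j$ be the expansion of $\Theta$ by the relations defined by the first $j$ of them. For all large $j$, all canonical self-embeddings of $\Theta_j$ are locally invertible.
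\end{enumerate}
\end{prop}
\begin{proof}
(1) Call a tuple $a$ \emph{terminal} iff for every self-embedding $e$ of $\Theta$ some self-embedding sends $e(a)$ back to $a$. Subtuples of terminal tuples are terminal, and so are their images under self-embeddings. As there are finitely many orbits of tuples of each length, every tuple is sent to a terminal one by some self-embedding.

Apply this to longer and longer initial segments of an enumeration of the domain. By K\"onig's lemma, after composing with automorphisms of $\Delta$, a subsequence of the resulting self-embeddings converges. All tuples in the range of the limit are terminal. By Theorem~\ref{thm:canonical}, there is a canonical self-embedding $g$ with the same property. As $g$ is locally invertible, every tuple is the image of a terminal tuple under a self-embedding. So every tuple is terminal.

It follows that if a relation is preserved by all self-embeddings, then so is its complement. By Theorem~\ref{thm:preservation}, the existentially definable relations are closed under complementation, and (1) follows by induction on formulas.

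(2) Whether a canonical function is a self-embedding of $\Theta_j$ depends only on its behavior, and there are finitely many behaviors. So for large $j$, every canonical self-embedding of $\Theta_j$ is a self-embedding of every $\Theta_k$. It then preserves all formulas of $\Theta$, and so agrees on each finite set with an automorphism of $\Theta$. This automorphism is also one of $\Theta_j$.
\end{proof}

Suppose that we can test the hypothesis of (1). Then we test it for $\Theta_0,\Theta_1,\dots$ until it holds for some $\Theta_j$, and decide whether $R$ is existentially definable in $\Theta_j$. This decides whether $R$ is first-order definable in $\Theta$. We now supply the test in the setting of Theorem~\ref{thm:rationals}.

\subsection{Interpretations in the rationals}
We first normalize the input. Parameters can be eliminated: $(\Q;<)$ with finitely many constants is a finite ordered sum of points and copies of $\Q$, and so has an interpretation in $(\Q;<)$ without parameters.

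Let the domain of $\Theta$ be $X/{\approx}$, where $X\subseteq\Q^{d-1}$. Pull back equality, the relations of $\Theta$ and $R$ to $X\times\Q$. Regard the first two as a structure on $\Q^d$, with an additional predicate for $X\times\Q$. Every element of $\Theta$ has infinitely many preimages, so the automorphisms of the new structure induce precisely the automorphisms of $\Theta$. Hence the definability of $R$ is not affected.

We may thus assume that $\Theta$ has domain $\Q^d$ and is given by quantifier-free formulas in the order of the coordinates. For a linear order $L$, let $\Theta(L)$ be the structure that these formulas define on $L^d$. Now $\Theta$ is a reduct of the structure on $\Q^d$ with the lexicographic order and the binary relations $x_i<y_j$ and $x_i=y_j$. That structure is homogeneous, and its automorphism group is $\Aut(\Q;<)$ acting coordinatewise. By Theorem~\ref{thm:KPT} it is Ramsey, so Proposition~\ref{prop:mc} applies.

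Let $M$ be a set interpreted in $(\Q;<)$ with a finite tuple $c$ of parameters. The \emph{preorder of} a map $h\colon M\to\Q^d$ is the total preorder on $M\times\{1,\dots,d\}$ given by
\[(x,i)\preceq(y,j)\iff h(x)_i\leq h(y)_j.\]
Since $M$ is countable, every total preorder on this set arises from some $h$. A \emph{constraint} is a condition $h(C)\subseteq C'$, where $C\subseteq M^k$ is definable over $c$ and $C'\subseteq(\Q^d)^k$ is definable without parameters. Whether $h$ satisfies it depends only on the preorder of $h$. The following is a form of the decision procedure of~\cite{BPT}; see also~\cite{KLOT}.

\begin{lem}\label{lem:constraints}
Given $M$ and finitely many constraints, one can decide whether some map satisfies them all.
\end{lem}
\begin{proof}
The total preorders that satisfy the constraints form a compact space, on which the stabilizer of $c$ in $\Aut(\Q;<)$ acts continuously. If the space is nonempty, it contains a fixed point by Theorem~\ref{thm:KPT}, and a fixed point is definable over $c$. The finitely many preorders definable over $c$ can be listed. For each of them, the constraints are first-order statements about $(\Q;<,c)$.
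\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rationals}]
Being a self-embedding of $\Theta$ is expressed by finitely many constraints. So is sending a given tuple of $R$ outside $R$, and it suffices to try one tuple from each orbit. Thus existential definability is decidable, by Theorem~\ref{thm:preservation} and Lemma~\ref{lem:constraints}. It remains to test the hypothesis of Proposition~\ref{prop:mc}(1).

A self-embedding $g$ of $\Theta$ is canonical iff its preorder is definable without parameters, so we can list the preorders of all canonical self-embeddings. Fix one of them, belonging to $g$. Let $\Lambda$ be its quotient linear order, and write $[x,i]\in\Lambda$ for the class of $(x,i)$. Let $L:=\Lambda\times\Q$, ordered lexicographically, and define $g'\colon\Q^d\to L^d$ by
\[g'(x):=\big(([x,1],0),\dots,([x,d],0)\big).\]
Both $L$ and $g'$ are interpreted in $(\Q;<)$ with the parameter $0$.

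The order $L$ is isomorphic to $\Q$, and under any such isomorphism $g'$ has the same preorder as $g$. On each finite set, the two maps then differ by an element of $\Aut(\Q;<)$. Consequently, $g$ is locally invertible iff
\begin{itemize}
\item[($*$)] for every finite $A\subseteq\Q^d$ there is an embedding $h_A\colon\Theta(L)\to\Theta$ such that $h_A\circ g'$ is the identity on $A$.
\end{itemize}
We claim that ($*$) is equivalent to
\begin{itemize}
\item[($**$)] there is an embedding $h\colon\Theta(L)\to\Theta$ such that $h\circ g'$ has the same preorder as the identity on $\Q^d$.
\end{itemize}
Given ($*$), let $A$ run through an increasing sequence of sets exhausting $\Q^d$. By compactness, the preorders of the $h_A$ have an accumulation point, and any map with this preorder satisfies ($**$). Given ($**$), the map $h\circ g'$ agrees on $A$ with some $\alpha\in\Aut(\Q;<)$, and we take $h_A:=\alpha^{-1}\circ h$.

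Condition ($**$) is a finite system of constraints on $h\colon L^d\to\Q^d$. For instance, it requires that $h$ send the pairs $(g'(x),g'(y))$ with $x_i\leq y_j$ to pairs $(u,v)$ with $u_i\leq v_j$, and likewise for $>$. So Lemma~\ref{lem:constraints} decides it. This proves the first assertion.

For the second, take the disjoint union of two given nonempty structures of the same signature, and add the equivalence relation whose classes are the two domains. The structures are isomorphic iff some automorphism of the union exchanges the classes, that is, iff the first class is not definable.
\end{proof}

\subsection{Posets and trees}

\begin{prop}\label{prop:poset}
Let $\Delta$ be the Fra\"{\i}ss\'e limit of the finite partial orders with a linear extension, or of the finite convexly ordered binary branching $C$-relations. Then $\exprfo(\Gamma)$ is decidable for every reduct $\Gamma$ of $\Delta$ with finite relational signature.
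\end{prop}
\begin{proof}
Both structures are finitely bounded and Ramsey (see~\cite{BPT}), and their linear order $<$ is dense without endpoints. Set $r:=2$ in the first case and $r:=3$ in the second. There are exactly two types of increasing $r$-tuples, and together with $<$ they determine all types.

An injective canonical function $g$ preserves or reverses $<$. For the $C$-relation this holds because there is just one type of increasing pair. For the poset, take $x<y<z$ such that only $x$ and $z$ are comparable in the partial order. Reversing $<$ on exactly one of the two types of pairs would create a cycle on their images.

If $g$ sends the two types of increasing $r$-tuples to different types, then $g^4$ is a self-embedding of $\Delta$. In that case $g$ is locally invertible in every reduct of which it is a self-embedding. Otherwise the type of $g(a)$ depends only on the order type of $a$. In that case every reduct having $g$ as a self-embedding is definable from $<$.

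Given $\Theta$ and $R$, we check whether $\Theta$ is definable from $<$. If so, $R$ can be definable in $\Theta$ only if it too is definable from $<$, and Theorem~\ref{thm:rationals} applies. If not, Proposition~\ref{prop:mc}(1) reduces the question to existential definability, which is decidable by~\cite[Theorem~2]{BPT}.
\end{proof}

\section{Discussion and Open Problems}\label{sect:discussion}

With the base structure as part of the input, the question of Bodirsky, Pinsker and Tsankov has a negative answer. For a fixed base structure we have answered it positively in the cases of Theorems~\ref{thm:free} and~\ref{thm:rationals} and Proposition~\ref{prop:poset}, but not in general. By Section~\ref{sect:list}, the general case would follow from a positive answer to the following instance of Thomas's conjecture.

\begin{problem}
Does every finitely bounded ordered homogeneous Ramsey structure with finite relational signature have only finitely many reducts?
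\end{problem}

The main obstacle to extending our proof is the step of Proposition~\ref{prop:small} that detaches a constant from all but finitely many points. This cannot be done in a partial order, where a constant below one point is below everything above that point.

Our undecidability proof uses relations of arity five, whereas the structures of Theorem~\ref{thm:rationals} reduce to binary base structures. It would be interesting to know where the boundary lies.

\begin{problem}
Is first-order definability decidable when the base structure is part of the input and has only unary and binary relations?
\end{problem}

\end{document}
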